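\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\disj}{dp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}

\title{Isoperimetric inequalities in Kneser graphs and the symmetric cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum number of disjoint pairs among $m$ subsets of $[n]$ of size $k$, for every $m$ and all $n\geq n_0(k)$. This answers a question of Ahlswede and proves a conjecture of Bollob\'as--Leader for large $n$, extending the Ahlswede--Katona theorem from graphs to hypergraphs.
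\end{abstract}

\section{Introduction}

For a family $\F\subseteq\binom{[n]}k$, define
\[
\disj(\F)=\bigl|\bigl\{\{F,F'\}\subseteq\F: F\cap F'=\varnothing\bigr\}\bigr|.
\]
Let $\mathcal L(m)$ consist of the first $m$ sets in the lexicographic order, where $F$ precedes $F'$ if $\min(F\triangle F')\in F$. Let $\mathcal C(m)$ consist of the first $m$ sets in the colexicographic order, where $F$ precedes $F'$ if $\max(F\triangle F')\in F'$. We show that one of these two families is always optimal.

\begin{theorem}\label{mainKneser}
For every $k\geq3$ there is an $n_0(k)$ such that, for all $n\geq n_0(k)$ and $0\leq m\leq\binom nk$,
\[
\min\Bigl\{\disj(\F):\F\subseteq\tbinom{[n]}k,\ |\F|=m\Bigr\}=\min\bigl\{\disj(\mathcal L(m)),\ \disj(\mathcal C(m))\bigr\}.
\]
\end{theorem}

The quantity $\disj(\F)$ counts the edges induced by $\F$ in the Kneser graph $K(n,k)$. That graph is regular, so Theorem~\ref{mainKneser} solves its edge-isoperimetric problem for large $n$.

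The theorem rests on a continuous inequality. Call $A\subseteq[0,1]^k$ \emph{symmetric} if it is invariant under permuting coordinates, and let $u_A(x)$ be the $(k-1)$-dimensional measure of its slice at $x_1=x$.

\begin{theorem}\label{mainCube}
If $k\geq3$ and $A\subseteq[0,1]^k$ is symmetric with measure $\alpha$, then
\[
\int_0^1u_A(x)^2\,dx\leq\mathbf q_k(\alpha):=\begin{cases}2\alpha-1+(1-\alpha)^{2-1/k},&\text{if }\alpha\leq1/2,\\ \alpha^{2-1/k},&\text{if }\alpha\geq1/2.\end{cases}
\]
\end{theorem}

Equality holds for the anti-cuboid $[0,1]^k\setminus[0,(1-\alpha)^{1/k}]^k$ in the first case and for the cuboid $[0,\alpha^{1/k}]^k$ in the second. For hypergraphs we obtain the following bound, which is asymptotically sharp at every positive density.

\begin{corollary}\label{mainDegrees}
For $k\geq3$, every $k$-uniform hypergraph with $n$ vertices and $m$ edges satisfies
\[
\sum_v\deg(v)^2\leq\frac{n^{2k-1}}{(k-1)!^2}\,\mathbf q_k\Bigl(\frac{k!\,m}{n^k}\Bigr).
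\]
\end{corollary}

Ahlswede--Katona~\cite{AK} proved the case $k=2$ of Theorem~\ref{mainKneser}, for all $n$, and Ahlswede~\cite{A} asked for the minimum for general $k$ in 1980. Bollob\'as--Leader~\cite{BL03} conjectured that it is always attained by an \emph{$\ell$-ball}, meaning a family lying between $\{F:|F\cap[r]|\geq\ell\}$ and $\{F:|F\cap[r+1]|\geq\ell\}$ for some $r$. Since $\mathcal L(m)$ is a $1$-ball and $\mathcal C(m)$ is a $k$-ball, Theorem~\ref{mainKneser} proves this for large $n$ and shows that only two values of $\ell$ are needed.

Das--Gan--Sudakov~\cite{DGS} showed that $\mathcal L(m)$ is optimal when $m\leq\binom nk-\binom{n-r}k$ and $n>108k^2r(k+r)$. Balogh--Das--Liu--Sharifzadeh--Tran~\cite{BDLST} obtained the same conclusion when $n\geq Ck^2r^3$; see also~\cite{FKR} for asymptotic results on sparse families. These exact results concern families of density $O(n^{-1/2})$ and their complements. Bey's bound~\cite{Bey} on $\sum_v\deg(v)^2$ holds at all densities but is not sharp at any fixed density in $(0,1)$. For $k\geq3$ we know of no earlier sharp result at such a density. The corresponding question for Johnson graphs is the Kleitman--West problem, on which see~\cite{Zeng}.

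Theorem~\ref{mainKneser} also gives the maximum cut of $K(n,k)$, which Poljak--Tuza~\cite{PT} found for $k=2$.

\begin{corollary}\label{mainCut}
For $k\geq3$ and $n\geq n_0(k)$, some maximum cut of $K(n,k)$ has a side of the form $\{F:F\cap[r]\neq\varnothing\}$.
\end{corollary}

Our two extremal shapes also arise in the solution of the $\ell_\infty$ isoperimetric problem in the cube by Baker--Briggs--Fernandez--Wells~\cite{BBFW}, which builds on~\cite{BL91}. They compress a set until its slices form a chain, and then reduce its slice function to a two-level step function with one level equal to $0$ or $1$. This leaves only cuboids and anti-cuboids. Their reduction uses concavity and replaces each slice separately, which symmetry forbids here. We instead apply Jensen's inequality to the layer between two nested slices, and integrate the result along exponential tilts of the measure. Translating a hypergraph problem into one about i.i.d.\ sums is familiar from the Erd\H os matching conjecture~\cite{AFHRRS,CSW}, which has the same two extremal shapes.

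\section{The isoperimetric problem}

Fix $k\geq3$. Until Section~\ref{corollaries}, we have $\alpha\in[0,1/2]$ and $\beta=1-\alpha$.

\begin{defn}[Slice function]
Let $\Omega$ be a probability space and let $\phi\colon\Omega^k\to[0,1]$ be symmetric with mean $\alpha$. Its \emph{normalized slice function} is
\[
Y_\phi(x)=\bigl(\E\phi(x,\cdot)-\alpha\bigr)/\beta,\qquad x\in\Omega.
\]
\end{defn}

This is a random variable with mean $0$ and values in $[-1,1]$. For the anti-cuboid of measure $\alpha$, it equals $1$ with probability $1-\beta^{1/k}$ and $1-\beta^{-1/k}$ otherwise. We call this law $P_\alpha$. Its variance is $\beta^{-1/k}-1$, and we aim to show that no $Y_\phi$ has larger variance.

It is convenient to let the function and the law vary separately. Given a law $P$ on $[-1,1]$, let $Y,Y',Y_1,\dots,Y_k$ be independent with law $P$, and put $S=Y_1+\dots+Y_k$ and $R=S-Y_1$.

\begin{defn}
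With the supremum taken over $\phi=\phi(Y_1,\dots,Y_k)\in[0,1]$ of mean $\alpha$, set
\[
\Lambda(P,\alpha)=\sup_\phi\Bigl(\frac2{k\beta}\Cov(\phi,S)-\E Y^2\Bigr),\qquad\Psi(P,\alpha)=\beta^{1/k}\bigl(1+\Lambda(P,\alpha)\bigr).
\]
\end{defn}

\begin{prop}\label{relax}
If $\phi\colon\Omega^k\to[0,1]$ is symmetric with mean $\alpha$ and $Y_\phi$ has law $P$, then $\Lambda(P,\alpha)\geq\E Y_\phi^2$.
\end{prop}
\begin{proof}
Take $Y_i=Y_\phi(x_i)$, so that $\Cov(\phi,S)=k\beta\,\E Y_\phi^2$. Now use $\E[\phi\mid Y_1,\dots,Y_k]$ in the supremum.
\end{proof}

\section{Preliminaries and exponential tilts}

Fix $p\in(0,1/2)$ and put $q=1-p$ and $d=q-p$. A random variable $\eta$ is \emph{$p$-standard} if $|\eta|\leq q$, $\E\eta=0$ and $\E\eta^2=pq$. Given such an $\eta$ and an independent copy $\eta'$, define
\[
M(w)=\E e^{w\eta},\qquad c=\frac{\eta+\eta'}2,\qquad\Delta=|\eta-\eta'|,\qquad\E^*g=\frac{\E[\Delta^2g]}{2pq},\qquad\epsilon=c-\E^*c.
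\]
The probability measure behind $\E^*$ is the one used in the zero-bias construction of Goldstein--Reinert~\cite{GR}. Also define
\[
\rho_w(\Delta)=\frac{\sinh(w\Delta/2)}{\Delta\sinh(w/2)},
\]
extended by continuity to $w=0$ and to $\Delta=0$. As a function of $\Delta^2$ this is increasing and convex, and $\rho_w(1)=1$.

\begin{prop}\label{standard}
Every $p$-standard $\eta$ has the following properties.
\begin{enumerate}
\item $M'(w)=2pq\sinh(w/2)\,\E^*[e^{wc}\rho_w(\Delta)]$.
\item $\E^*c=(1-2\lambda)d/2$ for some $\lambda=\lambda(\eta)\in[0,1]$, and $\lambda(-\eta)=1-\lambda(\eta)$. Moreover, $\lambda=0$ if and only if $\eta\in\{q,-p\}$ almost surely.
\item $\E^*[\epsilon^2+(1-\Delta^2)/4]=\lambda(1-\lambda)d^2$.
\item No gap in the support of $\eta$ is longer than $1$.
\item $M(w)\geq pe^{-qw}+qe^{pw}$ for $w>0$, with equality only if $\lambda=1$.
\end{enumerate}
\end{prop}
\begin{proof}
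Part 1 restates $M'(w)=\frac12\E[(\eta-\eta')(e^{w\eta}-e^{w\eta'})]$. For part 2, use $\E^*c=\E\eta^3/(2pq)$ and apply $\E[(q-\eta)(\eta+p)^2]=pqd-\E\eta^3$ to both $\eta$ and $-\eta$. Part 3 follows from $\E^*[c^2-\Delta^2/4]=\E^*[\eta\eta']=-pq$.

For part 4, we need only consider a gap $(x,y)$ with $x<0<y$. Then $\E[(\eta-x)(\eta-y)]\geq0$ gives $-xy\leq pq$, and $(q+x)(q-y)\geq0$ gives $q(y-x)\leq q^2-xy\leq q$.

For part 5, take the quadratic which meets $x\mapsto e^{wx}$ at $-q$ and is tangent to it at $p$. It lies strictly below $e^{wx}$ elsewhere on $[-q,\infty)$, and its expectation at $\eta$ is $pe^{-qw}+qe^{pw}$.
\end{proof}

\begin{defn}[Admissible pairs]
A pair $(\eta,\omega)$ is \emph{$p$-admissible} if $\eta$ is $p$-standard and $\omega\colon\R\to(0,\infty)$ is log-convex with $\omega(0)=1$ and
\begin{equation}\label{admissible}
\omega(w)\geq\E^*\bigl[e^{wc}\max\{1,\rho_w(\Delta)\}\bigr]\qquad\text{for all }w\in\R.
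\end{equation}
For such a pair and $t\in\R$, set
\[
J_t(\eta,\omega)=kp\int_0^\infty e^{tw}\omega(w)M(w)^{-k-1}\,dw.
\]
\end{defn}

If $(\eta,\omega)$ is admissible, then so is $(-\eta,\check\omega)$, where $\check\omega(w)=\omega(-w)$.

\section{Compressions}

We call $\phi$ \emph{layered} if it is a weakly increasing function of $S$, and we then write it as $\phi(S)$. The slices $\phi(y+R)$ of a layered function increase with $y$, so they form a chain.

\begin{prop}\label{compress}
The supremum defining $\Lambda(P,\alpha)$ is attained by a layered function. Moreover, $\Psi$ is jointly continuous, where laws carry the weak topology.
\end{prop}
\begin{proof}
For every $t$ we have $\E[\phi S]\leq\alpha t+\E(S-t)_+$. Equality holds if $\phi=1$ on $\{S>t\}$ and $\phi=0$ on $\{S<t\}$. A suitable $t\in[-k,k]$ and a suitable constant value on $\{S=t\}$ give such a $\phi$ with mean $\alpha$. Hence $\sup_\phi\E[\phi S]=\min_{|t|\leq k}\bigl(\alpha t+\E(S-t)_+\bigr)$, which is continuous in $(P,\alpha)$.
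\end{proof}

Call $(P,\alpha)$ \emph{optimal} if it maximizes $\Psi$ over all pairs and $\alpha>0$. We have $\Psi(P,0)\leq1$, whereas $\Psi(P_\alpha,\alpha)\geq1$ by Proposition~\ref{relax}. So optimal pairs exist by compactness, and they satisfy $\Psi\geq1$.

\begin{theorem}\label{slices}
Let $(P,\alpha)$ be optimal, let $\phi$ be a layered function attaining $\Lambda(P,\alpha)$, and put $v=\E Y^2$. Then $\E Y=0$, $\Lambda(P,\alpha)=v$ and $\beta^{-1/k}-1\leq v\leq1/k$. Furthermore, there are constants $\theta$ and $C$ such that, for $P$-almost every $y$,
\begin{equation}\label{firstOrder}
\E\phi(y+R)=\alpha+\beta y\qquad\text{and}\qquad\E[R\,\phi(y+R)]=C+\beta(\theta y-y^2/2).
\end{equation}
If $\alpha<1/2$, then $\theta=(1+v)/2-kv$.
\end{theorem}
\begin{proof}
Regard $Y_\phi$ as a function of $Y$. Then
\[
\Lambda(P,\alpha)=2\E[YY_\phi]-\E Y^2=\E Y_\phi^2-\E(Y-Y_\phi)^2.
\]
By Proposition~\ref{relax} and optimality, $Y_\phi=Y$ almost surely. This gives the first identity in \eqref{firstOrder}, as well as $\E Y=0$ and $\Lambda=v$. The lower bound on $v$ says that $\Psi\geq1$. The upper bound follows from $k\beta v=\Cov(\phi,S)\leq\sqrt{\alpha\beta kv}$.

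Now let $g$ be bounded with $\E g(Y)=0$. Replace $P$ by $(1+hg)P$ for small $h>0$, keeping $\phi$ fixed, and write $r(y)=\E[R\,\phi(y+R)]$. At $h=0$, the quantities $\E\phi$, $\Cov(\phi,S)$ and $\E Y^2$ have derivatives
\[
k\beta\,\E[gY],\qquad k\,\E[g(\beta Y^2+r)],\qquad\E[gY^2].
\]
The function $\phi$ supplies a lower bound for $\Psi$ at the perturbed pair, which is exact at $h=0$. Its derivative there is
\[
\beta^{1/k}\,\E\bigl[g\bigl(Y^2+2r/\beta+(2kv-1-v)Y\bigr)\bigr].
\]
If $\alpha<1/2$, this vanishes for every $g$, which gives \eqref{firstOrder} with the stated $\theta$. If $\alpha=1/2$, it is nonpositive whenever $\E[gY]<0$. As a linear functional of $g$ it is then a multiple of $\E[gY]$, which gives \eqref{firstOrder} for some $\theta$.
\end{proof}

The identities \eqref{firstOrder} give the mass and the center of the layer between any two slices. We now turn this information into two integral inequalities.

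\begin{theorem}\label{tilt}
In the setting of Theorem~\ref{slices}, let $0<p\leq v/(1+v)$. Put $\gamma=\sqrt{pq/v}\leq q$, $\eta=\gamma Y$ and $t=\gamma\theta$. Then there is an $\omega$ for which $(\eta,\omega)$ is $p$-admissible and
\[
J_t(\eta,\omega)\leq\frac\gamma q,\qquad J_{-t}(-\eta,\check\omega)\leq\frac\gamma q\cdot\frac\alpha\beta.
\]
\end{theorem}
\begin{proof}
The variable $\eta$ is $p$-standard. Define
\[
\omega(w)=\frac1{2\beta v}\E\Bigl[(Y-Y')\bigl(\phi(Y+R)-\phi(Y'+R)\bigr)e^{\gamma w(Y+Y'+R-\theta)}\Bigr].
\]
Since $\phi$ is layered, $\omega$ is a mixture of exponentials with nonnegative weights, and so it is log-convex. By \eqref{firstOrder}, $\omega(0)=1$.

Suppose that $y'<y$ both satisfy \eqref{firstOrder}, and let $c$ and $\Delta$ be the midpoint and length of $[\gamma y',\gamma y]$. The layer $\psi=\phi(y+R)-\phi(y'+R)$ is nonnegative, with $\E\psi=\beta\Delta/\gamma$ and $\E[\psi\,\gamma(R-\theta)]=-c\,\E\psi$. Jensen's inequality gives
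\begin{equation}\label{layer}
\frac\gamma\beta\E\bigl[\psi e^{\gamma w(R-\theta)}\bigr]\geq\Delta e^{-wc}=\frac{\rho_w(0)}{\rho_w(\Delta)}\int_{\gamma y'}^{\gamma y}e^{-wx}\,dx.
\end{equation}
By part 4 of Proposition~\ref{standard}, for any $h>0$ we can cut $[y',y]$, at points satisfying \eqref{firstOrder}, into pieces of length at most $(1+h)/\gamma$. Sum \eqref{layer} over the pieces and let $h\to0$. This shows that the left side of \eqref{layer} is also at least
\[
\rho_w(0)\int_{\gamma y'}^{\gamma y}e^{-wx}\,dx=\Delta e^{-wc}\rho_w(\Delta).
\]
These two bounds together yield \eqref{admissible}.

Finally, let $\alpha(w)=M(w)^{-k}\E[\phi(S)e^{\gamma wS}]$ be the mean of $\phi$ under the tilted product measure. Its derivative is $k$ times the tilted covariance of $\phi$ and $\gamma Y_1$. Writing that covariance with an independent copy of $Y_1$, we get
\[
\alpha'(w)=k\gamma\beta v\,e^{tw}\omega(w)M(w)^{-k-1}=\frac{\beta q}\gamma\cdot kp\,e^{tw}\omega(w)M(w)^{-k-1}.
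\]
Since $\alpha(0)=\alpha$ and $0\leq\alpha(w)\leq1$, integrating over each half-line finishes the proof.
\end{proof}

\section{Cuboids and anti-cuboids}\label{cuboids}

We next bound $J_t$ from below. The two-valued variables with $\lambda=0$ and $\lambda=1$ are the rescaled slice functions of the anti-cuboid and the cuboid. Our first bound compares a general pair with the cuboid.

\begin{theorem}\label{oneSided}
If $kp\leq1$ and $(\eta,\omega)$ is $p$-admissible, then $J_{kp-1/2}(\eta,\omega)\geq q^{-k}-1$. Equality requires $\lambda(\eta)=1$.
\end{theorem}
\begin{proof}
The function $\chi(w)=e^{(kp-1)w}/\bigl(q(1-e^{-w})\bigr)$ is strictly decreasing on $(0,\infty)$. Let $W$ be a positive random variable with $\Pr[W>w]=M(w)^{-k}$. By \eqref{admissible} and part 1 of Proposition~\ref{standard}, we have $\omega\geq M'/(2pq\sinh(w/2))$, and so $J_{kp-1/2}\geq\E\chi(W)$.

By part 5 of the same proposition, $W$ is stochastically largest exactly when $\lambda=1$. In that case,
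\[
\E\chi(W)=kp\int_0^\infty\frac{e^{-w}\,dw}{(q+pe^{-w})^{k+1}}=q^{-k}-1.\qedhere
\]
\end{proof}

At measure $1/2$ the cuboid and anti-cuboid tie, and we need a bound which is sharp for both.

\begin{theorem}\label{twoSided}
Suppose that $q^k=1/2$. Let $(\eta,\omega)$ be $p$-admissible, and put $\lambda=\lambda(\eta)$ and $t=(1-2\lambda)(1/2-kp)$. Then $J_t(\eta,\omega)\geq1$. Equality requires $\lambda\in\{0,1\}$.
\end{theorem}

For $\lambda\in\{0,1\}$ and the smallest admissible $\omega$, the integrand of $J_t$ has an explicit antiderivative. We will interpolate between these two antiderivatives. For $w\geq0$, write
\[
z=e^{-w},\qquad y=1-z,\qquad s=p/q,\qquad b=2-\frac1{kp},\qquad a=\tfrac12+\E^*c=q-\lambda d.
\]
Using $(1+s)^k=2$, define
\[
D=1-\frac{(1+sz)^k-1}z=\sum_{j=2}^k\binom kjs^j(1-z^{j-1}),\qquad V=\frac{1-qy(1-D)}{1-py},\qquad\zeta=qy(1-\lambda D).
\]
Then $D$ increases from $0$ and stays below $1$, and differentiating in $w$ gives $D'=kpV-(1-kp)(1-D)$. Hence
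\begin{equation}\label{defG}
G:=\frac{(1/2-t)(1-\lambda D)+\lambda D'}{kp}=1-\lambda+\lambda V-\lambda(1-\lambda)bD.
\end{equation}
Since $1/2<kp<1$, we have $t<1/2$, $b>0$ and $G>0$. Finally, put
\begin{gather*}
X_1=\omega(w)e^{-w\E^*c}-1,\qquad X_2=1+X_1-\E^*[e^{w\epsilon}\rho_w(\Delta)],\\
M_a=1+pq\int_0^w(1-e^{-r})e^{ar}\,dr.
\end{gather*}
By \eqref{admissible} and the convexity of $\rho_w$ in $\Delta^2$,
\begin{equation}\label{gains}
X_1\geq\E^*[e^{w\epsilon}-1-w\epsilon]\geq0,\qquad X_2\geq(1-\rho_w(0))\,\E^*[e^{w\epsilon}(1-\Delta^2)_+]\geq0.
\end{equation}

\begin{prop}\label{pointwise}
For every $w>0$,
\begin{equation}\label{key}
(1+X_1)\bigl(e^{aw}(1-\zeta)-GM_a\bigr)+GX_1+e^{aw}\zeta X_2\geq0.
\end{equation}
If $0<\lambda<1$, the inequality is strict for all small $w$.
\end{prop}

This is an elementary calculation, which we give in Appendix~\ref{appendix}.

\begin{proof}[Proof of Theorem~\ref{twoSided}]
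Part 1 of Proposition~\ref{standard} reads $M'=pqy\,e^{aw}(1+X_1-X_2)$. The function $X_1$ is convex, nonnegative and zero at $0$, so it increases on $[0,\infty)$. Integrating gives $M\leq1+(1+X_1)(M_a-1)$. Therefore \eqref{key} implies
\[
GM+(1-\lambda D)M'/p\leq(1+X_1)GM_a-GX_1+\zeta e^{aw}(1+X_1-X_2)\leq e^{aw}(1+X_1)=e^{w/2}\omega.
\]
Let $F(w)=(1-\lambda D)e^{(t-1/2)w}M^{-k}$, so that $F(0)=1$ and $F(\infty)=0$. By \eqref{defG},
\[
-F'=kp\,e^{(t-1/2)w}M^{-k-1}\bigl(GM+(1-\lambda D)M'/p\bigr)\leq kp\,e^{tw}\omega M^{-k-1}.
\]
Integrating gives $J_t\geq1$, strictly if $0<\lambda<1$.
\end{proof}

\section{The isoperimetric inequality}

We can now show that an optimal slice function has two levels, one of which is full or empty.

\begin{theorem}\label{classification}
The maximum of $\Psi$ is $1$. If $(P,\alpha)$ is optimal, then either $P=P_\alpha$, or $\alpha=1/2$ and $P$ is the reflection of $P_{1/2}$ about $0$.
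\end{theorem}
\begin{proof}
Let $(P,\alpha)$ be optimal, and take $v$ and $\theta$ from Theorem~\ref{slices}.

\paragraph{Case $\alpha<1/2$.} Apply Theorem~\ref{tilt} with $p=v/(1+v)$. Then $kp\leq1$, $\gamma=q$ and $t=q\theta=1/2-kp$. Theorem~\ref{oneSided} gives
\[
(1+v)^k-1\leq J_{-t}(-\eta,\check\omega)\leq\alpha/\beta=1/\beta-1.
\]
Thus $\Psi(P,\alpha)\leq1$, and so equality holds throughout. This forces $\lambda(\eta)=0$. Hence $Y\in\{1,-v\}$ with $v=\beta^{-1/k}-1$, that is, $P=P_\alpha$.

\paragraph{Case $\alpha=1/2$.} Since $v\geq2^{1/k}-1$, we may apply Theorem~\ref{tilt} with $q^k=1/2$. Both $J_t(\eta,\omega)$ and $J_{-t}(-\eta,\check\omega)$ are then at most $\gamma/q\leq1$.

The number $t^*(\eta)=(1-2\lambda(\eta))(1/2-kp)$ satisfies $t^*(-\eta)=-t^*(\eta)$. So either $t\geq t^*(\eta)$ or $-t\geq t^*(-\eta)$. As $J_t$ increases with $t$, Theorem~\ref{twoSided} forces $\gamma=q$ and $\lambda(\eta)\in\{0,1\}$. The first conclusion says that $v=2^{1/k}-1$, so $\Psi(P,1/2)=1$. The second says that $Y$ or $-Y$ has law $P_{1/2}$.
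\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCube}]
If $\alpha\leq1/2$, then Proposition~\ref{relax} and Theorem~\ref{classification} give $\int(u_A-\alpha)^2\leq\beta^2(\beta^{-1/k}-1)$, which is the claim. If $\alpha>1/2$, apply this to the complement of $A$.
\end{proof}

\section{Corollaries}\label{corollaries}

Given $\F\subseteq\binom{[n]}k$, divide $[0,1]^k$ into $n^k$ equal cells, and let $A(\F)$ be the union of the cells indexed by orderings of members of $\F$. This set is symmetric and has measure $k!\,|\F|/n^k$. Its slice function equals $(k-1)!\deg(v)/n^{k-1}$ on the $v$th interval. Corollary~\ref{mainDegrees} is therefore a special case of Theorem~\ref{mainCube}.

Call $\F$ \emph{extremal} if it minimizes $\disj$ among families of its size. Since $K(n,k)$ is regular, the complement of an extremal family is extremal. Also, the complement of a colexicographic initial segment becomes a lexicographic one when the ground set is reversed. We first show that being near a cuboid is enough for an exact result.

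\begin{lemma}\label{exact}
Along a sequence $n\to\infty$, let $\G\subseteq\binom{[n]}k$ be extremal and let $U\subseteq[n]$ satisfy $|\G\triangle\binom Uk|=o(n^k)$ and $|U|/n\to q$, where $q^k\geq1/2$. Then $\disj(\G)=\disj(\mathcal C(|\G|))$ for all large $n$.
\end{lemma}
\begin{proof}
A $k$-set $H$ meets $\sum_{v\in H}\deg_\G(v)+O(n^{k-2})$ members of $\G$. Exchanging one set for another cannot decrease $\disj(\G)$, so
\begin{equation}\label{exchange}
\sum_{v\in H}\deg_\G(v)\geq\sum_{v\in H'}\deg_\G(v)-O(n^{k-2})\qquad\text{whenever }H\in\G,\ H'\notin\G.
\end{equation}
Put $u=|U|$ and $N=\binom{u-k}{k-1}$. All but $o(n)$ vertices are \emph{typical}, meaning that their degree is $N+o(N)$ if they lie in $U$ and $o(N)$ otherwise. Replace $U$ by the set of vertices of degree at least $N/2$, and update $u$ and $N$. This moves only atypical vertices and preserves the hypotheses. Relabel so that $U=[u]$.

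Let $f=\mathbf 1_\G-\mathbf 1_{\binom Uk}$, and write $\|f\|=\sum_H|f(H)|$ and $\deg_f(v)=\sum_{H\ni v}f(H)$. We claim that, for large $n$,
\begin{equation}\label{maxDegree}
|\deg_f(v)|\leq0.7N\qquad\text{for all }v.
\end{equation}
By the choice of $U$, only the upper bound for $v\in U$ needs proof, and it is immediate if $q=1$. If $q<1$, some $H'\notin\G$ consists of typical vertices, exactly $k-1$ of them in $U$. Every degree is at most $(q^{1-k}+o(1))N$, and $q^{1-k}<2$. So by \eqref{exchange}, no member of $\G$ consists of $v$ and $k-1$ typical vertices of which two or more lie outside $U$. Hence
\[
\deg_f(v)\leq(n-u)\binom u{k-2}+o(N)\leq\bigl((k-1)(2^{1/k}-1)+o(1)\bigr)N.
\]
This proves \eqref{maxDegree}, because $(k-1)(2^{1/k}-1)\leq\ln2<0.7$.

Next let $h=\sum_Hf(H)$, and let $I(f)$ be the sum of $f(H)f(H')$ over ordered pairs with $H\cap H'\neq\varnothing$. Define
\[
\cost(f)=\sum_Hf(H)\left(2\binom{u-|H\cap U|}k-2\binom{u-k}k-N\right)-I(f).
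\]
Expanding the quadratic form $\disj$ about $\binom Uk$ shows that $2\disj(\G)-\cost(f)$ depends only on $u$ and $h$. The bracket equals $-N$ if $H\subseteq U$, equals $N$ if $|H\setminus U|=1$, and otherwise lies between $N$ and $O(N)$. In particular,
\begin{equation}\label{costBound}
\cost(f)\geq N\|f\|-I(f).
\end{equation}
We also have
\[
I(f)=\sum_Hf(H)\sum_{v\in H}\deg_f(v)+O(n^{k-2}\|f\|).
\]
Only $O(\|f\|/N)=o(n)$ vertices have $|\deg_f(v)|\geq N/(100k)$, so only $o(\|f\|)$ sets contain two of them. With \eqref{maxDegree}, this gives $I(f)\leq(0.71+o(1))N\|f\|$. Thus $\cost(f)\geq0.28N\|f\|$.

Let $f_0$ be the corresponding function for $\mathcal C(|\G|)$. It has constant sign, and $\|f_0\|=|h|\leq\|f\|=o(n^k)$. Group its support into blocks according to the largest element. Each block is intersecting, and all blocks but at most one have size $(1+o(1))N$. Only $o(|h|)$ sets in the support have two elements outside $U$. So, if the block sizes are $b_i$,
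\[
\cost(f_0)\leq\sum_ib_i(N-b_i)+o(N|h|)\leq N^2/4+o(N|h|).
\]
Since $\cost(f)\leq\cost(f_0)$, we conclude that $\|f\|\leq0.93N$.

Suppose that $f(H)=1$ and $f(H')=-1$. Then $H\not\subseteq U$ and $H'\subseteq U$, so
\[
\sum_{v\in H}\deg_\G(v)-\sum_{v\in H'}\deg_\G(v)\leq-N+\sum_{v\in H\triangle H'}|\deg_f(v)|\leq-N+\|f\|+O(n^{k-2}),
\]
contrary to \eqref{exchange}. Hence $f$ has constant sign and $|h|=\|f\|<N$. Now $f_0$ has at most one block, so $\cost(f_0)=N|h|-h^2$. By \eqref{costBound}, this is at most $\cost(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainKneser}]
Suppose that, along a sequence $n\to\infty$, some extremal $\F$ beats both initial segments. Taking complements, we may assume that $A(\F)$ has measure $\alpha_n\leq1/2$. Passing to a subsequence, we may assume that $\alpha_n\to\alpha$ and that the law of the normalized slice function of $A(\F)$ tends to some $P$. It suffices to show that Lemma~\ref{exact} applies to $\F$ or its complement. If $\alpha=0$, it applies to the complement with $U=[n]$.

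Suppose that $\alpha>0$. Every family satisfies
\[
2\disj(\F)=|\F|^2-\sum_v\deg(v)^2+O(n^{2k-2}).
\]
Comparing with $\mathcal L(|\F|)$, whose set $A(\cdot)$ tends to an anti-cuboid, we get $\int u_{A(\F)}^2\geq\mathbf q_k(\alpha)-o(1)$. Propositions~\ref{relax} and~\ref{compress} then give $\Psi(P,\alpha)\geq1$, so $(P,\alpha)$ is optimal and Theorem~\ref{classification} applies.

Let $q=(1-\alpha)^{1/k}$. If $P=P_\alpha$, let $\G$ be the complement of $\F$; otherwise let $\G=\F$. In both cases $|\G|=(q^k+o(1))\binom nk$, and there are $(1-q+o(1))n$ vertices of degree $o(n^{k-1})$ in $\G$. The remaining vertices form the required set $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainCut}]
The cut defined by $\F$ has $\binom{n-k}k|\F|-2\disj(\F)$ edges. By Theorem~\ref{mainKneser} and complementation, some maximum cut has a side $\mathcal L(m)$. In the lexicographic order, each set with least element $r+1$ is disjoint from the same number of earlier sets. So the size of the cut is affine in $m$ between consecutive families $\{F:F\cap[r]\neq\varnothing\}$, and it is maximized at one of them.
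\end{proof}

Our use of compactness gives no explicit value of $n_0(k)$, and we end by asking how small it can be. Does Theorem~\ref{mainKneser} hold with $n_0(k)$ polynomial in $k$?

\appendix
\section{Proof of Proposition~\ref{pointwise}}\label{appendix}

We keep the notation of Section~\ref{cuboids}. Since $k\geq3$, we have $p\leq0.2063$, $s\leq0.26$ and $q^2\geq0.6299$. Put
\[
\xi=\frac{qy}{1-py}=\frac y{1+sz}\leq y,\qquad x=(1-s)\xi,\qquad Z=1-x=\frac{1-qy}{1-py},\qquad\delta=\frac D{1-s}.
\]
Note that $1-s=d/q$ and $V=Z+x\delta$.

\begin{lemma}\label{constants}
We have $\delta\geq0.297y$, $\ \delta\geq\xi(0.373-0.076\xi)$, $\ b\geq0.518(1-s)$ and $D\leq0.42x$.
\end{lemma}
\begin{proof}
Let $L=ks$. We use $k=\ln2/\ln(1+s)$ and truncate alternating series. For $s\leq0.26$,
\begin{align*}
L&\leq(1+s/2-s^2/12+s^3/24)\ln2\leq0.69315+0.34658s-0.05s^2,\\
b&\geq2-(1+s/2-s^2/6+s^3/12)/\ln2\geq0.5573-0.7214s+0.209s^2\geq0.518(1-s).
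\end{align*}
Let $d_i=\sum_{j\geq i}\binom kjs^j$, so $d_2=1-L$ and $d_3=1-L-L(L-s)/2$. The bound on $L$ gives
\[
d_2\geq0.297(1-s),\qquad(1+s)d_2+d_3\geq0.373-0.28s-0.1s^2\geq(1-s)(0.373+0.076s).
\]
The series for $D$ gives $D\geq y(d_2+d_3z)$, and the first claim follows. Moreover, $D/\xi\geq d_2+(sd_2+d_3)z$. Comparing at $z=0$ and $z=1$ shows that this is at least $(1-s)(0.297+0.076(1+s)z)$. The second claim follows because $(1+s)z\geq1-\xi$.

Finally, $D\leq y\sum_{j\geq2}(j-1)\binom kjs^j=(2kp-1)y$. Here $y\leq x/d$ and $2kp-1\leq(2-p)\ln2-1\leq0.42d$.
\end{proof}

In particular,
\begin{equation}\label{boundV}
1-V=x(1-\delta)\leq\frac dq\,\bar y,\qquad\text{where }\bar y:=y(1-0.297y)\leq0.703.
\end{equation}

\subsection{The range $w\geq3.6$}

Here we show that the first term of \eqref{key} is itself nonnegative. Let $T_a=\int_0^w(1-e^{r-w})e^{-ar}\,dr$. Direct integration gives $e^{-aw}M_a=z^a+pqT_a$ and $z^a=1-ay-a(1-a)T_a$. Hence
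\[
e^{-aw}M_a=1-ay-\lambda(1-\lambda)d^2T_a.
\]
Put $\bar G=1-\lambda+\lambda V\geq G$. Since $1-\zeta=(1-\lambda)(1-qy)+\lambda V(1-py)$, we obtain
\[
1-\zeta-\bar Ge^{-aw}M_a=\lambda(1-\lambda)d\,\bigl(d\,\bar GT_a-(1-V)y\bigr).
\]
By \eqref{boundV}, it suffices to show that $q\bar G\geq0.703/T_a$. The same bound gives $q\bar G\geq0.297q+0.703a$.

As $T_a$ increases with $w$, we may evaluate it at $w=3.6$. A nonnegative random variable $W$ with a log-concave density satisfies $\E W^2\leq2(\E W)^2$~\cite{KPB}. Applied to the density proportional to the integrand of $T_a$, this says that $1/T_a$ is convex in $a$. From $T_0=w-y$ and $T_1=1-(1+w)z$ we get
\[
0.703/T_a\leq0.2676+0.5365a.
\]
This is at most $0.297q+0.703a$, because $a\geq p$ and $0.297q+0.1665p\geq0.27$.

\subsection{The range $w\leq3.6$}

The function $M_a$ is log-convex in $a$, with $M_q=e^{qw}(1-qy)$ and $M_p=e^{pw}(1-py)$. Thus
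\[
M_a\leq\bar M:=M_q^{1-\lambda}M_p^\lambda=e^{aw}(1-py)Z^{1-\lambda}.
\]
Set
\[
H=\frac{e^{aw}(1-\zeta)}{\bar M}=\bigl((1-\lambda)Z+\lambda V\bigr)Z^{\lambda-1}\geq V^\lambda,\qquad B=\frac{e^{aw}\zeta}{\bar M}=\xi(1-\lambda D)Z^{\lambda-1}.
\]
The binomial series for $Z^\lambda$ and $Z^{\lambda-1}$ give $G-H=\lambda(1-\lambda)(1-s)^2\mathcal E$, where
\[
\mathcal E=\sum_{j\geq2}\kappa_j(1-s)^{j-2}\xi^j\Bigl(\frac1j-\delta\Bigr)-\frac{b\delta}{1-s},\qquad\kappa_j=\prod_{i=2}^{j-1}\frac{i-\lambda}i\leq1.
\]
Dividing \eqref{key} by $\bar M$, we see that it suffices to prove
\begin{equation}\label{reduced}
(1+X_1)\,\lambda(1-\lambda)d^2\cdot\frac{\mathcal E}{q^2}\leq\frac G{\bar M}X_1+BX_2.
\end{equation}

\begin{lemma}\label{deficit}
We have $\mathcal E\leq\frac18\xi^3(1+\xi^2)Z^{\lambda-1}$ and $\mathcal E\leq\min\{0.162\xi^2,\ 0.112\}$. Also, $\mathcal E<0$ for all small $w>0$.
\end{lemma}
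\begin{proof}
Let $Q(\xi)=-0.1932+0.5394\xi-0.373\xi^2+0.076\xi^3$. By Lemma~\ref{constants},
\begin{equation}\label{series}
\mathcal E\leq\xi Q(\xi)+\sum_{j\geq3}\kappa_j(1-s)^{j-2}\xi^j\Bigl(\frac1j-0.297\xi\Bigr).
\end{equation}
We bound the sum term by term, using
\[
\max_{\xi\geq0}\xi^{j-1}\Bigl(\frac1j-K\xi\Bigr)=\frac1{j^2}\Bigl(\frac{j-1}{Kj^2}\Bigr)^{j-1},\qquad\max_{\xi\geq0}\xi^j\Bigl(\frac1j-K\xi\Bigr)=\frac{(K(j+1))^{-j}}{j(j+1)}.
\]
For $K=0.297$, these sum over $j\geq3$ to less than $0.083$ and $0.0625$, respectively. On $[0,1]$ we have $Q+0.083\leq0.162\xi$ and $Q\leq Q(1)=0.0492$. This proves the second claim. The last claim holds because $Q(0)+0.083<0$.

For the first claim, write $\mu=1-\lambda$. Since $Z^{\lambda-1}=1+\mu\sum_{j\geq3}\kappa_{j-1}x^{j-2}$ and $\kappa_{j-1}\geq\kappa_j$, \eqref{series} gives
\[
\frac{\mathcal E-\frac18\xi^3(1+\xi^2)Z^{\lambda-1}}\xi\leq Q(\xi)-\frac{\xi^2+\xi^4}8+\sum_{j\geq3}\kappa_j\xi^{j-1}\Bigl(\frac1j-\bigl(0.297+\tfrac\mu8\bigr)\xi\Bigr)_+.
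\]
The polynomial part is
\[
-0.1932+(0.5394\xi-0.498\xi^2)+(0.076\xi^3-0.125\xi^4)\leq-0.1932+0.1461+0.0019<-0.045.
\]
Next, $(j-1)\kappa_j=\prod_{i=1}^{j-2}(1+\mu/i)\leq(1+\mu/2)^{j-1}$, and $(1+\mu/2)/(0.297+\mu/8)\leq3.56$. So the sum is at most
\[
\sum_{j\geq3}\frac1{(j-1)j^2}\Bigl(\frac{3.56(j-1)}{j^2}\Bigr)^{j-1}<0.043.\qedhere
\]
\end{proof}

If $\mathcal E\leq0$, then \eqref{reduced} holds, and it is strict when $\mathcal E<0$ and $0<\lambda<1$. This proves the strictness claim in Proposition~\ref{pointwise}. We may now assume that $\mathcal E>0$, so that $G\geq H\geq V^\lambda$.

We have $\epsilon\geq-3/2$, and $e^r-1-r\geq r^2/(2+\max\{0,-r\})$ for all real $r$. So \eqref{gains} gives $\E^*\epsilon^2\leq(2/w^2+1.5/w)X_1$. Also $\frac34\leq e^r+1.4(e^r-1-r)$ for all $r$, so \eqref{gains} gives
\[
\tfrac34\,\E^*(1-\Delta^2)_+\leq\frac{X_2}{1-\rho_w(0)}+1.4X_1.
\]
Combining these with part 3 of Proposition~\ref{standard} and with $\lambda(1-\lambda)d^2\leq1/4$, we find
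\[
(1+X_1)\lambda(1-\lambda)d^2\leq g(w)X_1+\frac{X_2}{3(1-\rho_w(0))},\qquad g(w):=\frac2{w^2}+\frac{1.5}w+0.72.
\]
Since $G/\bar M\geq\min\{1/M_q,\,V/M_p\}$, inequality \eqref{reduced} follows from the next two lemmas. Both use the standard bound $r^{-2}\leq\sinh^{-2}r+1/3$, which at $r=w/2$ reads
\begin{equation}\label{sinh}
1/w^2\leq z/y^2+1/12.
\end{equation}

\begin{lemma}
$\mathcal E\leq3q^2(1-\rho_w(0))B$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{constants} and~\ref{deficit}, it suffices to show that
\[
\frac{\xi^2(1+\xi^2)}{24q^2(1-\rho_w(0))}\leq1-0.42x.
\]
From $\rho_w(0)\leq(1+w^2/24)^{-1}$ and \eqref{sinh},
\[
\frac{\xi^2}{24q^2(1-\rho_w(0))}\leq\frac{\xi^2}{q^2}\Bigl(\frac z{y^2}+\frac18\Bigr)=(1-\xi)(1+s\xi)+\frac{(1+s)^2\xi^2}8\leq1-x+\frac{x^2}8.
\]
Also $\xi^2\leq1.83x^2$. Finally, $(1-x+x^2/8)(1+1.83x^2)\leq1-0.42x$ on $[0,1]$, since the cubic $1.955x-1.83x^2+0.22875x^3$ stays below $0.57$ there.
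\end{proof}

\begin{lemma}
If $w\leq3.6$, then $\mathcal E\,g(w)M_q\leq q^2$ and $\mathcal E\,g(w)M_p\leq q^2V$.
\end{lemma}
\begin{proof}
Both $M_q=e^{-pw}(1+p(e^w-1))$ and $M_p=e^{pw}(1-py)$ are increasing and log-convex in $w$. Both also increase with $p$ in our range. For $M_q$ this needs $p\leq1/w-1/(e^w-1)$, and the right side exceeds $0.24$ for $w\leq3.6$. Evaluating at $p=0.2063$ gives the following upper bounds.
\[
\begin{array}{c|ccc}
w&g(w)&M_q&M_p\\ \hline
2&1.97&1.535&1.242\\
3.6&1.291&3.971&1.680
\end{array}
\]

Suppose that $2\leq w\leq3.6$. By \eqref{boundV}, $q^2V\geq q(0.297+0.406p)\geq0.297$. The functions $gM_q$ and $gM_p$ are log-convex, so they are largest at an endpoint. With $\mathcal E\leq0.112$, the table gives $\mathcal EgM_q\leq0.58$ and $\mathcal EgM_p\leq0.28$, as required.

Suppose that $w\leq2$, so $y\leq0.865$ and $\bar y\leq2/3$. We have $y/w=\int_0^1(1-y)^r\,dr\leq1-y/2-y^2/12$. Together with \eqref{sinh}, this gives
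\[
y^2g(w)\leq2-0.5y+0.137y^2-0.125y^3\leq2-0.46y.
\]
Thus $\mathcal Eg\leq0.162(2-0.46y)$. It follows that $\mathcal EgM_q\leq0.5\leq q^2$ and $\mathcal EgM_p\leq0.4025-0.0925y$.

On the other hand, \eqref{boundV} gives $q^2V\geq q^2-q(2q-1)\bar y$, which increases with $q$ because $\bar y\leq2/3$. Evaluating at $q=0.7937$ gives $q^2V\geq0.6299-0.4663y+0.1384y^2$. Hence
\[
q^2V-\mathcal EgM_p\geq0.2274-0.3738y+0.1384y^2,
\]
which is positive for $y\leq0.865$.
\end{proof}

\end{document}
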